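\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{\textsc{Theorem}}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem*{theosn}{\textsc{Theorem}}
\theoremstyle{remark}
\newtheorem{remar}[de]{Remark}
\newtheorem{ex}[de]{Example}
\newtheorem{nota}[de]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
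\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dr}{\partial}
\newcommand{\der}{\mathrm{Der}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lra}[1]{\left\{#1\right\}}
\newcommand{\lrb}[1]{\left\langle#1\right\rangle}

\title[Freeness of complete intersection arrangements]{Freeness of complete intersection subspace arrangements is not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terao's conjecture predicts that the freeness of a complex hyperplane arrangement depends only on its intersection lattice. The theory of multi-logarithmic forms extends freeness to reduced complete intersections. We show that the corresponding conjecture for complete intersection subspace arrangements is false over $\C$ whenever the dimension and the codimension are at least two. The basic example is a family of 24 planes in $\C^4$ which lie on three hyperplanes. This cannot be improved without disproving Terao's conjecture: on two hyperplanes, the statement is equivalent to Terao's conjecture in $\C^3$. In codimension three, we prove that every rank two vector bundle on $\PP^2$ is encoded by the Jacobian ideal of a complete intersection arrangement whose lattice records only the Chern classes of the bundle.
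\end{abstract}

\maketitle

\section{Introduction}

The Solomon-Terao formula \cite{ST87} computes the characteristic polynomial of a hyperplane arrangement $\A$ from its logarithmic modules. When the module $D(\A)$ of logarithmic vector fields is free, it shows that the degrees of a basis can be read from the intersection lattice. Terao's conjecture \cite[Conjecture 4.138]{OT92} asserts that freeness itself can be read from the lattice.

\smallskip

Over $\C$ the conjecture is open, even in $\C^3$. It is known there for at most 14 hyperplanes \cite{BK23}, and a recent preprint raises this bound to 20 \cite{GST20}. Several neighbouring statements are false. Freeness is not combinatorial for multiarrangements \cite{Zie89}, for conic-line arrangements \cite{SchT09}, or for hyperplane arrangements over the field with 121 elements \cite{Tsu26}. The generic splitting type of $D(\A)$ is not combinatorial over $\C$, but the known examples are not free \cite{AAS26}.

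\medskip

The logarithmic theory has a counterpart in higher codimension. Multi-logarithmic forms along a reduced complete intersection are due to Aleksandrov and Tsikh \cite{AT01}. Following Granger and Schulze \cite{GS11}, such a space is called \emph{free} if its Jacobian ideal is a maximal Cohen-Macaulay module. For a hypersurface this is Saito's notion \cite{Sai80}, and in general Pol \cite{Pol15} characterizes it by the projective dimension of a module of multi-logarithmic forms. In \cite{Pol18}, Pol applies these modules to subspace arrangements and relates them, under a numerical condition, to the characteristic polynomial. Free subspace arrangements are constructed by Epure and Pol in \cite{EP20}.

\smallskip

These results lead to Terao's question in higher codimension: is the freeness of a complete intersection subspace arrangement determined by its intersection lattice? Arrangements of dimension one are always free. We answer the question in all the other dimensions, for every codimension $k\geqslant2$.

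For an arrangement $\X$ of dimension two with Jacobian ideal $\J_\X$, the obstruction to freeness is the local cohomology module $N(\X)=H^1_\m(\J_\X)$. Our results are as follows (see theorem~\ref{theo:main}, example~\ref{ex:24}, corollaries~\ref{cor:all} and~\ref{cor:equiv}, and theorem~\ref{theo:bundles}).

\begin{theosn}\
\begin{enumerate}[(1)]
\item For all $n\geqslant2$ and $k\geqslant2$, there are two complete intersection subspace arrangements of dimension $n$ in $\C^{n+k}$ with isomorphic intersection lattices, one free and the other not. For $n=k=2$, they belong to a connected family of arrangements of 24 planes with constant lattice, each of which is the intersection of a union of three hyperplanes with a union of eight hyperplanes.
\item Freeness is determined by the lattice among the complete intersection arrangements in $\C^4$ with ideal of the form $\lrb{x_1x_2,f}$ if and only if Terao's conjecture holds in $\C^3$.
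\item Let $\E_1,\ldots,\E_s$ be rank two vector bundles on $\PP^2$ with the same Chern classes. There are complete intersection arrangements of planes $\X_1,\ldots,\X_s\subseteq\C^5$ with isomorphic lattices such that $N(\X_i)\simeq\bigoplus_{j\in\Z}H^1(\PP^2,\E_i(j))$ up to a shift of the grading. In particular, $\X_i$ is free if and only if $\E_i$ splits.
\end{enumerate}
\end{theosn}

We do not settle the case $k=1$, which is Terao's original conjecture.

\medskip

Section~\ref{sec:def} contains the definitions and two classical facts on arrangements in $\C^3$. In section~\ref{sec:glue} we compute $N(\X)$ when $\X$ is cut out on two or three hyperplanes of $\C^4$, in terms of the logarithmic vector fields of its slices (proposition~\ref{prop:glue}). For two hyperplanes this gives a freeness criterion, from which part (2) follows.

\smallskip

Section~\ref{sec:main} contains the construction behind part (1). We glue three supersolvable arrangements cyclically. Freeness then reduces to the non-vanishing of a $3\times3$ determinant which the lattice does not control. A similar cyclic determinant governs the free multiplicities on the arrangement $X_3$ studied by DiPasquale and Wakefield \cite{DW18}. Part (3) is proved in section~\ref{sec:bundles}, and explicit examples are given in section~\ref{sec:ex}.

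\section{Definitions}
\label{sec:def}

Let $S=\C[x_1,\ldots,x_\ell]$. We write $H^i_\m$ for local cohomology with support in the homogeneous maximal ideal. Vector fields are graded by the degree of their coefficients, and $\dr_i=\dr/\dr x_i$.

\subsection{Free complete intersections}

\begin{de}
A complete intersection arrangement of codimension $k$ is a finite union $\X$ of vector subspaces of $\C^\ell$ whose vanishing ideal is generated by a homogeneous regular sequence $(h_1,\ldots,h_k)$. We set $\co_\X=S/\lrb{h_1,\ldots,h_k}$. The Jacobian ideal $\J_\X\subseteq\co_\X$ is generated by the maximal minors of the Jacobian matrix of $(h_1,\ldots,h_k)$. The arrangement $\X$ is free if $\J_\X$ has depth $\ell-k$.
\end{de}

\begin{remar}
Evaluation on $\mathrm{d}h_1\wedge\dots\wedge\mathrm{d}h_k$ maps the module of $k$-vector fields onto $\J_\X$, and its kernel is the module $\der^k(-\log\X)$ of multi-logarithmic $k$-vector fields. By the Auslander-Buchsbaum formula, $\X$ is free if and only if $\der^k(-\log\X)$ has projective dimension $k-1$. By \cite{Pol15}, this holds if and only if the module $\Omega^k(\log\X)$ of multi-logarithmic $k$-forms has projective dimension $k-1$. Our proofs use only the definition.
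\end{remar}

\begin{de}
The deficiency module of a complete intersection arrangement $\X$ of dimension two is $N(\X)=H^1_\m(\J_\X)$.
\end{de}

We have $H^0_\m(\J_\X)=0$ because $\J_\X\subseteq\co_\X$. Hence such an arrangement is free if and only if $N(\X)=0$.

\subsection{Intersection lattice}

The lattice $L(\X)$ consists of $\C^\ell$ and of the intersections of components of $\X$, ordered by reverse inclusion. Isomorphisms of lattices are required to preserve dimensions.

Assume that $\X$ has dimension two. We call a set of components \emph{concurrent} if they contain a common line. A bijection between the components of two such arrangements induces an isomorphism of lattices if and only if it identifies their concurrent sets.

\subsection{Arrangements in $\C^3$}

Let $\A$ be an arrangement of $a\geqslant1$ planes in $\C^3$, with reduced equation $Q$, and let $D(\A)=\lra{\theta\ ;\ \theta(Q)\in\lrb{Q}}$. This module is reflexive, so it has depth at least two. It is free if and only if $H^2_\m(D(\A))=0$.

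We will use Saito's criterion \cite[Theorem 4.23]{OT92}: three homogeneous elements of $D(\A)$ which are linearly independent over the polynomial ring, and whose degrees add up to $a$, form a basis. The next two lemmas are classical.

\begin{lem}
\label{lem:dual}
For all $j\in\Z$, the components of $H^2_\m(D(\A))$ of degrees $j$ and $a-4-j$ have the same dimension.
\end{lem}
\begin{proof}
The module $D(\A)$ is the direct sum of the free module generated by the Euler field and of $D_0=\lra{\theta\ ;\ \theta(Q)=0}$. The sheaf $\mathcal{T}$ associated with $D_0$ is a rank two bundle on $\PP^2$ with $c_1=1-a$, and $H^2_\m(D(\A))_j=H^1(\mathcal{T}(j))$. Since $\mathcal{T}^\vee\simeq\mathcal{T}(a-1)$, the claim is Serre duality.
\end{proof}

\begin{nota}
\label{nota:B}
Let $H=\ker\alpha$ be a plane which is not in $\A$, with coordinate ring $\co_H$. Write $Q|_H=u_1^{m_1}\cdots u_\nu^{m_\nu}$, where the $u_i$ are pairwise non-proportional linear forms. Terao's polynomial is $B=\prod_iu_i^{m_i-1}$, defined up to a non-zero constant. We define
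$$\rho_H:D(\A)\to\co_H,\qquad\rho_H(\theta)=\theta(\alpha)|_H.$$
Its kernel is $D(\A\cup\lra{H})$, and we denote its image by $\bb$.
\end{nota}

\begin{lem}[{see \cite[Proposition 4.41]{OT92} and \cite{Abe23}}]
\label{lem:B}
We have $\bb\subseteq B\co_H$, and $B\co_H/\bb$ has finite length.
\end{lem}
\begin{proof}
Fix $i$, and choose coordinates $(u,\alpha,v)$ on $\C^3$ with $u|_H=u_i$. The planes of $\A$ whose trace on $H$ is $\lra{u_i=0}$ have equations $\alpha_s=u+c_s\alpha$, for $1\leqslant s\leqslant m_i$. By Saito's criterion, the logarithmic vector fields of this subarrangement have the basis
$$u\dr_u+\alpha\dr_\alpha,\qquad\delta=\alpha_2\cdots\alpha_{m_i}(\dr_\alpha-c_1\dr_u),\qquad\dr_v.$$
Hence $u_i^{m_i-1}$ divides every element of $\bb$. As this holds for all $i$, we get $\bb\subseteq B\co_H$.

The product of $\delta$ with the equations of the other planes of $\A$ lies in $D(\A)$. Its image under $\rho_H$ is $B\prod_{j\neq i}u_j$, up to a non-zero constant. The $\nu$ forms $\prod_{j\neq i}u_j$ have no common zero on $H\setminus\lra{0}$, which gives the second claim.
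\end{proof}

\section{Properties of the deficiency module}
\label{sec:glue}

\subsection{Gluing}

\begin{nota}
\label{nota:glue}
Let $\ell=4$, $r\in\lra{2,3}$ and $h=x_1\cdots x_r$. For $i\leqslant r$, let $\Pi_i=\lra{x_i=0}$. Let $f\in S$ be homogeneous of degree $a\geqslant1$ and such that:
\begin{enumerate}[a)]
\item each $f|_{\Pi_i}$ is the reduced equation of an arrangement $\A_i$ of $a$ planes in $\Pi_i$,
\item $f$ does not vanish identically on $\Pi_1\cap\dots\cap\Pi_r$.
\end{enumerate}
By b), the plane $H_{ij}=\Pi_i\cap\Pi_j$ belongs neither to $\A_i$ nor to $\A_j$. The complete intersection defined by $(h,f)$ is thus generically reduced, hence reduced. It is an arrangement $\X=\A_1\cup\dots\cup\A_r$ of $ra$ planes.

Let $\co_{ij}=S/\lrb{x_i,x_j}$. The polynomial of notation~\ref{nota:B} is the same for $(\A_i,H_{ij})$ and for $(\A_j,H_{ij})$, since it depends only on $f|_{H_{ij}}$. We call it $B_{ij}$. By lemma~\ref{lem:B}, we have an $S$-linear map
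$$\rho:\bigoplus_{i=1}^rD(\A_i)\to\bigoplus_{i<j}B_{ij}\co_{ij},\qquad(\theta_i)_i\mapsto\Big(\theta_i(x_j)|_{H_{ij}}+\theta_j(x_i)|_{H_{ij}}\Big)_{i<j}.$$
\end{nota}

\begin{prop}
\label{prop:glue}
There is an exact sequence of graded $S$-modules:
$$0\to\coker\rho\to N(\X)(a+r-2)\to\bigoplus_{i=1}^rH^2_\m(D(\A_i))\xrightarrow{H^2_\m(\rho)}\bigoplus_{i<j}H^2_\m(B_{ij}\co_{ij}).$$
In particular, if all the $\A_i$ are free, then $\X$ is free if and only if $\rho$ is surjective.
\end{prop}
\begin{proof}
Let $\Theta_i$ be the module of polynomial vector fields on $\Pi_i$. It is free over $S/\lrb{x_i}$, with basis $(\dr^{(i)}_m)_{m\neq i}$. The formula for $\rho$ defines a map $\bigoplus_i\Theta_i\to\bigoplus_{i<j}\co_{ij}$. Its kernel $L$ is the direct sum of the cyclic $S$-modules generated by
\begin{equation}
\label{eq:gen}
\dr^{(i)}_m\quad(i\leqslant r<m)\qquad\text{and}\qquad\dr^{(i)}_j-\dr^{(j)}_i\quad(i<j\leqslant r).
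\end{equation}
These modules are isomorphic to $S/\lrb{x_i}$ and $S/\lrb{x_ix_j}$ respectively, so $L$ has depth three.

Since $\X$ is reduced, $\co_\X$ embeds in $\bigoplus_i\co_{\A_i}$, where $\co_{\A_i}=S/\lrb{x_i,f}$. Consider the map
$$\pi:\bigoplus_i\Theta_i\to\bigoplus_i\co_{\A_i},\qquad(\theta_i)_i\mapsto\Big(\frac{h}{x_i}\,\theta_i(f|_{\Pi_i})\Big)_i,$$
which has degree $a+r-2$. As $h/x_i$ is not a zero divisor in $\co_{\A_i}$, its kernel is $\bigoplus_iD(\A_i)$.

On $\Pi_i$ we have $\dr_ih=h/x_i$, and $\dr_mh=0$ for $m\neq i$. Hence the Jacobian minors $\Delta_{im}=\dr_ih\,\dr_mf-\dr_mh\,\dr_if$ satisfy
$$\Delta_{im}=\pi\big(\dr^{(i)}_m\big),\qquad\Delta_{ij}=\pi\big(\dr^{(i)}_j-\dr^{(j)}_i\big)$$
for the indices in \eqref{eq:gen}. If $r=2$, the remaining minor $\Delta_{34}$ is zero. Therefore $\pi(L)=\J_\X$, and we have an exact sequence
$$0\to\ker\rho\to L\to\J_\X(a+r-2)\to0.$$
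Since $L$ has depth three, it yields $N(\X)(a+r-2)\simeq H^2_\m(\ker\rho)$.

\smallskip

We claim that $\coker\rho$ has finite length. At a non-zero point which lies on exactly one $H_{ij}$, the map $\rho$ is locally surjective by lemma~\ref{lem:B}. If a non-zero point lies on two of them, then $r=3$, and the point is on the line $\Pi_1\cap\Pi_2\cap\Pi_3$. By b), $f$ does not vanish there. The field $f\dr^{(i)}_j\in D(\A_i)$ is sent to $f|_{H_{ij}}$ in the summand of index $ij$ and to zero in the others, so $\rho$ is locally surjective at this point too. This proves the claim.

The target of $\rho$ has depth two. The image $I$ of $\rho$ therefore satisfies $H^1_\m(I)\simeq\coker\rho$ and $H^2_\m(I)\simeq\bigoplus_{i<j}H^2_\m(B_{ij}\co_{ij})$. The proposition now follows from the long exact sequence of $0\to\ker\rho\to\bigoplus_iD(\A_i)\to I\to0$, because $H^1_\m(D(\A_i))=0$.
\end{proof}

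\subsection{The case of two hyperplanes}

The following lemma is close to Abe's restrictions on the number of points in which a line meets a free arrangement of projective lines \cite{Abe14}.

\begin{lem}
\label{lem:eta}
With notation~\ref{nota:B}, let $e=\deg B$, and let $\eta:H^2_\m(D(\A))\to H^2_\m(B\co_H)$ be induced by $\rho_H$. Then $\eta$ is injective if and only if $\A$ or $\A\cup\lra{H}$ is free. In that case:
\begin{enumerate}[(i)]
\item $\A\cup\lra{H}$ is free if and only if $\bb=B\co_H$,
\item if $\A\cup\lra{H}$ is not free, then $2e\leqslant a-3$,
\item if $\A$ is not free, then $2e\geqslant a$.
\end{enumerate}
\end{lem}
\begin{proof}
By lemma~\ref{lem:B}, the sequence $0\to D(\A\cup\lra{H})\to D(\A)\to\bb\to0$ gives an exact sequence
$$0\to B\co_H/\bb\to H^2_\m(D(\A\cup\lra{H}))\to H^2_\m(D(\A))\xrightarrow{\eta}H^2_\m(B\co_H).$$
So $\eta$ is injective if one of the two arrangements is free.

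Conversely, assume that $\eta$ is injective. Then $H^2_\m(D(\A\cup\lra{H}))\simeq B\co_H/\bb$, which proves (i). This module lives in degrees at least $e$. If it is non-zero in degree $j$, it is also non-zero in degree $a-3-j$ by lemma~\ref{lem:dual}, and (ii) follows.

The module $H^2_\m(B\co_H)$ lives in degrees at most $e-2$, hence so does $H^2_\m(D(\A))$. If the latter is non-zero in degree $j$, it is also non-zero in degree $a-4-j$, and (iii) follows. The inequalities in (ii) and (iii) are incompatible, so one of the two arrangements is free.
\end{proof}

\begin{theo}
\label{theo:two}
With notation~\ref{nota:glue}, let $r=2$ and $H=H_{12}$. Then $\X$ is free if and only if at least three of the four arrangements $\A_1$, $\A_2$, $\A_1\cup\lra{H}$, $\A_2\cup\lra{H}$ are free.
\end{theo}
\begin{proof}
Let $\bb_i$ and $\eta_i$ be attached to $(\A_i,H)$, and let $B=B_{12}$ and $e=\deg B$. The artinian module $H^2_\m(B\co_H)$ has a one-dimensional socle, so any two non-zero submodules have a non-zero intersection. Since $B\co_H$ is a cyclic graded module, $\bb_1+\bb_2=B\co_H$ if and only if one of the $\bb_i$ equals $B\co_H$. By proposition~\ref{prop:glue}, $\X$ is therefore free if and only if the following conditions all hold:
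\begin{itemize}
\item both $\eta_i$ are injective,
\item one of the $\A_i$ is free,
\item one of the $\bb_i$ equals $B\co_H$.
\end{itemize}
By lemma~\ref{lem:eta}, they hold when three of the four arrangements are free.

Conversely, assume that they hold and that at most two of the four are free. By the same lemma, each of the pairs $\lra{\A_i,\A_i\cup\lra{H}}$ contains a free arrangement, and one of the $\A_i\cup\lra{H}$ is free. Up to exchanging the indices, the free ones are then exactly $\A_1$ and $\A_2\cup\lra{H}$. Now (ii) for $\A_1$ gives $2e\leqslant a-3$, and (iii) for $\A_2$ gives $2e\geqslant a$, a contradiction.
\end{proof}

Every complete intersection arrangement in $\C^4$ with ideal $\lrb{x_1x_2,f}$ satisfies the conditions of notation~\ref{nota:glue}. Indeed, if $f$ vanished on $H_{12}$, this ideal would not be radical.

\begin{cor}
\label{cor:equiv}
The following statements are equivalent:
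\begin{enumerate}[(1)]
\item the freeness of a hyperplane arrangement in $\C^3$ depends only on its lattice,
\item the freeness of a complete intersection arrangement in $\C^4$ with ideal of the form $\lrb{x_1x_2,f}$ depends only on its lattice.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (1). By theorem~\ref{theo:two}, it is enough to recover the lattices of the four arrangements from $L(\X)$, up to exchanging the indices. Let $m_1,\ldots,m_\nu$ be the multiplicities of the factors of $f|_H$. Consider the graph on the components of $\X$ in which two components are joined if their intersection is $\lra{0}$. Equivalently, one is in $\A_1$, the other is in $\A_2$, and their traces on $H$ differ. The graph distinguishes three cases.

If $\nu=1$, there are no edges, and each of the four arrangements consists of planes through one line. If $\nu=2$, the graph is the disjoint union of two copies of $K_{m_1,m_2}$, and the four lattices depend only on $m_1$ and $m_2$. If $\nu\geqslant3$, the graph is connected and bipartite, so it determines its parts $\A_1$ and $\A_2$. Two planes of $\A_i$ then have the same trace on $H$ if and only if they have the same neighbours. So in every case the four lattices are determined, and (2) holds.

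\smallskip

Assume (2), and let $\A$ be an arrangement of $a\geqslant1$ planes in $\C^3$. Choose coordinates $(x_2,x_3,x_4)$ in which its equation $Q$ has a squarefree restriction to $x_2=0$, and take $f=Q$. Then $\A_1=\A$ and $e=0$. The arrangement $\A_2$ consists of planes through the $x_1$-axis, so both $\A_2$ and $\A_2\cup\lra{H}$ are free. If $\A\cup\lra{H}$ is free, then so is $\A$, by lemma~\ref{lem:eta}~(iii). Theorem~\ref{theo:two} thus shows that $\X$ is free if and only if $\A$ is free.

The concurrent sets of $\X$ are those of $\A$, the subsets of $\A_2$, and the $a$ pairs of planes with a common trace on $H$. So $L(\X)$ depends only on $L(\A)$, and (1) follows.
\end{proof}

\section{Failure of Terao's conjecture in codimension two}
\label{sec:main}

\subsection{Statement of the main theorem}

In this section we write $w=x_4$.

\begin{nota}
\label{nota:sigma}
Let $\Sigma\subseteq\C^*$ be a set with $d+1$ elements, and let $p,q\in\Sigma$ be distinct. We assume that $\Sigma$ is stable under the involution $\iota(\lambda)=pq/\lambda$. We define
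$$f=w\,(w-px_1-qx_2)\prod_{\lambda\in\Sigma\setminus\lra{p}}\big(w-qx_2-\lambda(x_1+x_3)\big)\prod_{\mu\in\Sigma\setminus\lra{q}}\big(w-px_1-\mu(x_2+x_3)\big)$$
and
$$\kappa=\frac{q}{p}\prod_{\lambda\in\Sigma}\frac{p}{\lambda}.$$
\end{nota}

\begin{theo}
\label{theo:main}
The ideal $\lrb{x_1x_2x_3,f}$ defines a complete intersection arrangement $\X$ of $6d+6$ planes in $\C^4$. Moreover:
\begin{enumerate}[(1)]
\item the lattice $L(\X)$ depends only on $d$ and on the number of fixed points of $\iota$ in $\Sigma$,
\item if $\kappa\neq1$, then $\X$ is free,
\item if $\kappa=1$, then $\dim_\C N(\X)=1$, so $\X$ is not free.
\end{enumerate}
\end{theo}

\subsection{Proof of theorem~\ref{theo:main}}

\subsubsection{The three slices}

Set $\Sigma_0=\Sigma\cup\lra{0}$ and $T=\Sigma_0\setminus\lra{p,q}$, so that $|T|=d$. The hyperplane $\Pi_i$ has coordinates $(x_j,x_m,w)$, where $j<m$ and $\lra{i,j,m}=\lra{1,2,3}$. On it we write
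$$[\lambda,\mu]=w-\lambda x_j-\mu x_m.$$
The factors of $f$ restrict to the following forms:
\begin{align*}
\text{on }\Pi_1:&\qquad[\lambda,\lambda]\ \ (\lambda\in\Sigma_0),\qquad[q,\mu]\ \ (\mu\in T),\\
\text{on }\Pi_2:&\qquad[\lambda,\lambda]\ \ (\lambda\in\Sigma_0),\qquad[p,\mu]\ \ (\mu\in T),\\
\text{on }\Pi_3:&\qquad[0,0],\quad[p,q],\quad[\lambda,q]\ \ (\lambda\in\Sigma\setminus\lra{p}),\quad[p,\mu]\ \ (\mu\in\Sigma\setminus\lra{q}).
\end{align*}
Each list consists of $2d+2$ pairwise non-proportional forms, and $f(0,0,0,1)=1$. We are thus in the situation of notation~\ref{nota:glue}, with $r=3$ and $a=2d+2$. This proves the first assertion. Restricting $f$ to the planes $H_{ij}$, we find
$$B_{12}=\prod_{\mu\in T}(w-\mu x_3),\qquad B_{13}=(w-qx_2)^d,\qquad B_{23}=(w-px_1)^d.$$

\subsubsection{The lattice}

A set of planes $[\lambda,\mu]$ of one $\A_i$ is concurrent if and only if the points $(\lambda,\mu)\in\C^2$ are collinear.

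For $\A_1$, these points lie on the two lines $\lambda=\mu$ and $\lambda=q$, and any other line contains at most two of them. The same holds for $\A_2$, with $p$ in place of $q$. For $\A_3$, all the points except $(0,0)$ lie on the lines $\lambda=p$ and $\mu=q$. The only further collinear triples are
$$(0,0),\quad(\lambda,q),\quad(p,\iota(\lambda)),\qquad\text{for }\lambda\in\Sigma\setminus\lra{p}.$$

No concurrent set meets all three $\A_i$, since the $w$-axis is not contained in $\X$. A subset of $\A_i\cup\A_j$ which meets both is concurrent if and only if its planes have the same trace on $H_{ij}$. This means that the coefficient of the third variable $x_m$ is the same in all their equations.

All these conditions involve only equalities between elements of $\Sigma_0$, the marked elements $0,p,q$, and the involution $\iota$. A bijection between two sets $\Sigma$ which respects $p$, $q$ and $\iota$ therefore induces an isomorphism of lattices. Since $\iota(p)=q$, such a bijection exists whenever the cardinalities and the numbers of fixed points agree. This proves (1).

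\subsubsection{Bases of logarithmic vector fields}

On $\Pi_1$, the field $\dr_2-\dr_3$ kills every $[\lambda,\lambda]$, and $\dr_2+q\dr_w$ kills every $[q,\mu]$. Hence $D(\A_1)$ contains
$$\theta_1=\Big(\prod_{\mu\in T}[q,\mu]\Big)(\dr_2-\dr_3),\qquad\delta_1=\Big(\prod_{\lambda\in\Sigma_0\setminus\lra{q}}[\lambda,\lambda]\Big)(\dr_2+q\dr_w).$$
In the same way, $D(\A_2)$ contains
$$\theta_2=\Big(\prod_{\mu\in T}[p,\mu]\Big)(\dr_1-\dr_3),\qquad\delta_2=\Big(\prod_{\lambda\in\Sigma_0\setminus\lra{p}}[\lambda,\lambda]\Big)(\dr_1+p\dr_w).$$

On $\Pi_3$, let $U=\prod_{\lambda\in\Sigma\setminus\lra{p}}[\lambda,q]$ and $V=\prod_{\mu\in\Sigma\setminus\lra{q}}[p,\mu]$, and set
$$\theta_3=\kappa U(\dr_1+p\dr_w)-V(\dr_2+q\dr_w),\qquad\delta_3=wU(\dr_1+p\dr_w).$$
Here $\dr_1+p\dr_w$ kills every $[p,\mu]$, and $\dr_2+q\dr_w$ kills every $[\lambda,q]$. So $\delta_3\in D(\A_3)$, and $\theta_3$ is tangent to all the planes of $\A_3$, except perhaps $\lra{w=0}$.

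Modulo $w$ we have $[p,\iota(\lambda)]\equiv\frac{p}{\lambda}[\lambda,q]$. Since $\iota$ maps $\Sigma\setminus\lra{p}$ onto $\Sigma\setminus\lra{q}$, we obtain $V\equiv\frac{p}{q}\kappa U$. Therefore $\theta_3(w)=\kappa pU-qV$ is divisible by $w$, and $\theta_3\in D(\A_3)$.

\smallskip

For each $i$, the fields $\theta_i$ and $\delta_i$ are linearly independent. They both kill one linear form, namely $[q,q]$, $[p,p]$ or $[p,q]$ for $i=1,2,3$ respectively. The Euler field $\varepsilon_i$ of $\Pi_i$ does not kill this form, so $\varepsilon_i,\theta_i,\delta_i$ are linearly independent. Their degrees are $1$, $d$ and $d+1$, with sum $2d+2$. By Saito's criterion, they form a basis of $D(\A_i)$. Proposition~\ref{prop:glue} then identifies $N(\X)$ with $\coker\rho$, up to a shift.

\subsubsection{The cokernel of $\rho$}

Let $e_{ij}$ denote the generator $B_{ij}$ of the summand $B_{ij}\co_{ij}$. The three generators have degree $d$. The definition of $\rho$ gives $\rho(\varepsilon_i)=0$ and
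\begin{equation}
\label{eq:cycle}
\rho(\theta_1)=e_{12}-e_{13},\qquad\rho(\theta_2)=e_{12}-e_{23},\qquad\rho(\theta_3)=\kappa e_{13}-e_{23}.
\end{equation}
For instance, $\theta_3(x_1)=\kappa U$ restricts to $\kappa(w-qx_2)^d$ on $H_{13}$, and $\theta_3(x_2)=-V$ restricts to $-(w-px_1)^d$ on $H_{23}$.

If $\kappa\neq1$, the elements \eqref{eq:cycle} span the same vector space as the $e_{ij}$. So $\rho$ is surjective, which proves (2).

If $\kappa=1$, they span a space of dimension two. The $\rho(\delta_i)$ have degree $d+1$, so $\coker\rho$ is non-zero. It is generated by the common class of the three $e_{ij}$. This class is killed by $x_1$, $x_2$ and $x_3$, because $x_i$ and $x_j$ kill $e_{ij}$. It is also killed by $w$, because $\rho(\delta_2)=(w-qx_3)e_{12}$. Thus $\coker\rho$ has dimension one, which proves (3). \qed

\section{Vector bundles and arrangements of codimension three}
\label{sec:bundles}

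In codimension three, arrangements with the same lattice can have very different deficiency modules. We set $P=\C[z_1,z_2,z_3]$, $S=P[x,y]$ and $u=x+y$.

\subsection{Ideals with three generators}

\begin{nota}
\label{nota:three}
Let $F_1,F_2,G\in P$ be homogeneous of degree $b\geqslant2$. We assume that $(F_1,F_2)$ defines a reduced set $\Gamma\subseteq\PP^2$ of $b^2$ points, and that $\Gamma_0=\lra{\gamma\in\Gamma\ ;\ G(\gamma)=0}$ is not empty. We choose a linear form $l\in P$ such that
$$\Phi=u^b+l^{b-1}u+G$$
has $b$ simple roots in $u$ at every point of $\Gamma$. A general multiple of a linear form without zeros on $\Gamma$ has this property, since the discriminant of $u^b+\alpha u+\beta$ is $\pm b^b\beta^{b-1}\pm(b-1)^{b-1}\alpha^b$.
\end{nota}

\begin{prop}
\label{prop:three}
The sequence $(F_1,F_2,xy\Phi)$ defines a complete intersection arrangement $\X$ of $b^2(b+2)$ planes in $\C^5$. The lattice $L(\X)$ and the pair $(b,|\Gamma_0|)$ determine each other. Up to a shift,
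$$N(\X)\simeq H^0_\m\big(P/\lrb{F_1,F_2,G}\big),$$
where $x$ and $y$ act by zero on the right-hand side.
\end{prop}
\begin{proof}
Let $f=xy\Phi$. The zero set of $(F_1,F_2)$ is the union of the three-dimensional spaces $\Pi_\gamma=\C\gamma\times\C^2$, for $\gamma\in\Gamma$. Any two of them meet along the plane $H=\lra{0}\times\C^2$. If $z$ is a coordinate on $\C\gamma$, then
$$f|_{\Pi_\gamma}=xy\prod_{j=1}^b(x+y-r_jz)$$
with distinct $r_j$, one of which is zero if and only if $\gamma\in\Gamma_0$. The complete intersection is thus a generically reduced union of $b^2(b+2)$ planes, and so it is reduced.

The lines $x=0$, $y=0$ and $x+y=0$ of $H$ lie on $b^2$, $b^2$ and $b^3$ components respectively. Every other line lies on at most two components, except for the lines $\C\gamma\times\lra{0}$ with $\gamma\in\Gamma_0$, which lie on three. This description of the concurrent sets depends only on $b$ and $|\Gamma_0|$. Conversely, $b$ is determined by the number of components, and $|\Gamma_0|$ is the number of lines on exactly three components.

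\smallskip

Let $R=P/\lrb{F_1,F_2}$, with homogeneous maximal ideal $\n$. Since $\Gamma$ is reduced, Euler's formula shows that on each line $\C\gamma$ the cross product of the gradients of $F_1$ and $F_2$ is a non-zero multiple of $(z_1,z_2,z_3)$. This cross product is thus equal to $\omega\cdot(z_1,z_2,z_3)$, for a homogeneous unit $\omega$ of the total ring of fractions of $R$. Up to sign, the Jacobian minors in $\co_\X$ are then $0$ and
$$\omega z_i\dr_xf,\qquad\omega z_i\dr_yf,\qquad\omega\sum_iz_i\dr_{z_i}f=-\omega(x\dr_xf+y\dr_yf).$$

The ring $\co_\X$ embeds in $\co_1\oplus\co_2\oplus\co_3$, where $\co_1,\co_2,\co_3$ are the quotients of $R[x,y]$ by $x$, $y$ and $\Phi$. These three rings are reduced, for the same reason as $\co_\X$. The element $g=(y\Phi,\,x\Phi,\,xy\,\dr_u\Phi)$ does not vanish identically on any component of $\X$, so it is not a zero divisor. We have $\dr_xf=g\cdot(1,0,1)$ and $\dr_yf=g\cdot(0,1,1)$. Therefore $\J_\X=\omega gM$, where $M$ is the $S$-module generated by
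$$\n\cdot(1,0,1),\qquad\n\cdot(0,1,1),\qquad(0,0,u).$$
In particular $\J_\X\simeq M$, up to a shift.

\smallskip

Consider the larger module
$$\widetilde{M}=\n\co_1\oplus\n\co_2\oplus\lrb{\n,u}\co_3.$$
We have $\co_1=R[y]$, $\co_2=R[x]$ and $\co_3=R'[x]$, with $R'=R[u]/\lrb{\Phi}$. The rings $R$ and $R'$ are Cohen-Macaulay of dimension one, so their homogeneous maximal ideals have depth one. Each summand of $\widetilde{M}$ is obtained from one of these ideals by adjoining a variable. Hence $\widetilde{M}$ has depth two.

Let $\overline{R}=R/\lrb{G}$. We claim that the sequence
\begin{equation}
\label{eq:M}
0\to M\to\widetilde{M}\xrightarrow{\ \sigma\ }\n\overline{R}\to0,\qquad\sigma(a_1,a_2,a_3)=(a_1+a_2-a_3)|_{x=y=0},
\end{equation}
is exact. The map $\sigma$ is well defined because $\Phi|_{u=0}=G$. It is surjective, and it vanishes on $M$.

The module $M$ surjects onto the sum of the first two summands of $\widetilde{M}$, and it contains $(0,0,u)$, $\n\cdot(0,0,x)$ and $\n\cdot(0,0,y)$. So every element of $\widetilde{M}$ is congruent modulo $M$ to some $(0,0,c)$ with $c\in\n\subseteq R$. If $\sigma$ kills this element, then $c\in GR$. But $G=-u(u^{b-1}+l^{b-1})$ in $\co_3$, so $(0,0,c)\in M$. This proves the claim.

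From \eqref{eq:M} we get $H^1_\m(M)\simeq H^0_\m(\n\overline{R})$. Since $\Gamma_0\neq\emptyset$, the ring $\overline{R}$ has dimension one, so $H^0_\m(\overline{R})$ is zero in degree zero. Thus $H^0_\m(\n\overline{R})=H^0_\m(\overline{R})$.
\end{proof}

\subsection{Rank two bundles}

For a vector bundle $\E$ on $\PP^2$, we set $H^1_*(\E)=\bigoplus_{j\in\Z}H^1(\PP^2,\E(j))$. By Horrocks' criterion \cite[Chapter I, Theorem 2.3.1]{OSS80}, this $P$-module is zero if and only if $\E$ is a direct sum of line bundles. We now use the classical presentation of a rank two bundle as the bundle of syzygies of three forms.

\begin{theo}
\label{theo:bundles}
Let $\E$ be a rank two vector bundle on $\PP^2$. For every sufficiently large integer $m$, there is a complete intersection arrangement of planes $\X\subseteq\C^5$ such that:
\begin{enumerate}[(1)]
\item $N(\X)\simeq H^1_*(\E)$ up to a shift,
\item $L(\X)$ depends only on $c_1(\E)$, $c_2(\E)$ and $m$.
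\end{enumerate}
\end{theo}
\begin{proof}
Let $\F=\E^\vee(m)$, $b=c_1(\F)$ and $c=c_2(\F)$. For $m$ large, $\F$ is globally generated, $b\geqslant2$ and $b^2>c$. Let $s_1,s_2,s_3$ be general sections of $\F$, and set
$$F_1=s_1\wedge s_3,\qquad F_2=s_2\wedge s_3,\qquad G=s_1\wedge s_2.$$
These are forms of degree $b$. They define the scheme $\Gamma_0$ on which $(s_1,s_2,s_3):\co^3\to\F$ has rank at most one. Let $Z$ be the zero scheme of $s_3$.

The $2\times3$ matrices of rank at most one form a variety of codimension two, which is singular only in codimension six. By global generation and generic smoothness, $\Gamma_0$ is therefore finite and reduced. For the same reason, $Z$ consists of $c$ reduced points. Moreover, general sections $s_1$ and $s_2$ are independent at the points of $Z$.

Near $Z$, the sections $s_1,s_2$ form a frame of $\F$, so $(F_1,F_2)$ defines $Z$. Away from $Z$, the section $s_3$ is locally part of a frame. There $G$ lies in the ideal generated by $F_1$ and $F_2$, so $(F_1,F_2)$ defines $\Gamma_0$. Hence $(F_1,F_2)$ defines the reduced set $\Gamma=Z\sqcup\Gamma_0$, and $|\Gamma_0|=b^2-c>0$ by B\'ezout's theorem. Proposition~\ref{prop:three} applies, and it gives an arrangement $\X$ which satisfies (2).

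As $\Gamma_0$ has codimension two, the Hilbert-Burch complex
$$0\to\F^\vee\to\co^3\to\mathcal{I}_{\Gamma_0}(b)\to0$$
is exact. Let $I=\lrb{F_1,F_2,G}$. Taking cohomology, we obtain $H^1_*(\F^\vee)\simeq(I^{\mathrm{sat}}/I)(b)=H^0_\m(P/I)(b)$. Since $\F^\vee=\E(-m)$, proposition~\ref{prop:three} gives (1).
\end{proof}

Part (3) of the theorem in the introduction follows by choosing the same $m$ for $\E_1,\ldots,\E_s$.

\begin{remar}
For a hyperplane arrangement in $\C^3$, the characteristic polynomial is equivalent to the Chern classes of the logarithmic bundle (see \cite{MS01}). Terao's conjecture asks whether the rest of the lattice decides the splitting of this bundle. For the arrangements of theorem~\ref{theo:bundles}, the whole lattice contains nothing beyond the Chern classes.
\end{remar}

\section{Examples}
\label{sec:ex}

\subsection{Planes in $\C^4$}

\begin{ex}
\label{ex:24}
Let $\tau\in\C\setminus\lra{0,1,-1}$. In notation~\ref{nota:sigma}, take $\Sigma=\lra{1,-1,\tau,\tau^{-1}}$, $p=\tau$ and $q=\tau^{-1}$. We obtain the arrangement $\X_\tau$ of 24 planes defined by $x_1x_2x_3$ and
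$$w\,(w-\tau x_1-\tau^{-1}x_2)\prod_{\lambda\in\lra{1,-1,\tau^{-1}}}\big(w-\tau^{-1}x_2-\lambda(x_1+x_3)\big)\prod_{\mu\in\lra{1,-1,\tau}}\big(w-\tau x_1-\mu(x_2+x_3)\big).$$
The involution has two fixed points for every $\tau$, and $\kappa=-\tau^2$. By theorem~\ref{theo:main}, all the $\X_\tau$ have the same lattice, and $\X_\tau$ is free if and only if $\tau^2\neq-1$.
\end{ex}

\begin{ex}
There are also examples over $\mathbb{Q}$. Take $p=1$ and $\Sigma=\lra{1,q,2,q/2,3,q/3}$, so that $\kappa=q^{-2}$. For $q=5$ and for $q=-1$, the set $\Sigma$ has six elements and $\iota$ has no fixed point in it. The two arrangements consist of 36 rational planes and have isomorphic lattices. The first is free and the second is not.
\end{ex}

\subsection{Arbitrary dimension and codimension}

\begin{cor}
\label{cor:all}
Let $k\geqslant2$ and $n\geqslant1$. The freeness of complete intersection arrangements of dimension $n$ in $\C^{n+k}$ is determined by the intersection lattice if and only if $n=1$.
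\end{cor}
\begin{proof}
If $n=1$, then $\J_\X$ is a non-zero ideal of a reduced ring of dimension one. It has depth one, so $\X$ is always free.

If $n\geqslant2$, consider $\X_\tau\times\C^{n-2}\times\lra{0}\subseteq\C^4\times\C^{n-2}\times\C^{k-2}$. It is a complete intersection arrangement, and its lattice does not depend on $\tau$. Its Jacobian ideal is obtained from $\J_{\X_\tau}$ by adjoining $n-2$ variables. So it is free if and only if $\tau^2\neq-1$.
\end{proof}

In theorem~\ref{theo:main}, the three slices stay free with the same exponents, and freeness is lost only through the cycle \eqref{eq:cycle} along which they are glued. Two hyperplanes leave no room for such a cycle. By corollary~\ref{cor:equiv}, deciding whether a counterexample exists on two hyperplanes is the same problem as Terao's conjecture in $\C^3$.

\begin{thebibliography}{AAS26}

\bibitem[Abe14]{Abe14}
T.~Abe, \emph{Roots of characteristic polynomials and intersection points of line arrangements}, J. Singul. \textbf{8} (2014).

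\bibitem[Abe23]{Abe23}
T.~Abe, \emph{Addition-deletion theorems for the Solomon-Terao polynomials and $B$-sequences of hyperplane arrangements}, arXiv:2305.10283.

\bibitem[AT01]{AT01}
A.~G. Aleksandrov and A.~K. Tsikh, \emph{Th\'eorie des r\'esidus de Leray et formes de Barlet sur une intersection compl\`ete singuli\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{333} (2001).

\bibitem[AAS26]{AAS26}
C.~Anghel, C.~Anghel and R.~Stan, \emph{Counterexamples to the generalized Terao conjecture for 21 lines}, arXiv:2612.11666.

\bibitem[BK23]{BK23}
M.~Barakat and L.~K\"uhne, \emph{Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture}, Math. Comp. \textbf{92} (2023).

\bibitem[DW18]{DW18}
M.~DiPasquale and M.~Wakefield, \emph{Free multiplicities on the moduli of $X_3$}, J. Pure Appl. Algebra \textbf{222} (2018).

\bibitem[EP20]{EP20}
R.~Epure and D.~Pol, \emph{On constructions of free singularities}, arXiv:2003.05183.

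\bibitem[Gen26]{GST20}
\emph{The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, preprint, arXiv:2612.47159.

\bibitem[GS11]{GS11}
M.~Granger and M.~Schulze, \emph{Dual logarithmic residues and free complete intersections}, early version of arXiv:1109.2612.

\bibitem[MS01]{MS01}
M.~Musta\c{t}\u{a} and H.~Schenck, \emph{The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001).

\bibitem[OSS80]{OSS80}
C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Pol15]{Pol15}
D.~Pol, \emph{Characterizations of freeness for equidimensional subspaces}, arXiv:1512.06778.

\bibitem[Pol18]{Pol18}
D.~Pol, \emph{On a generalization of Solomon-Terao formula for subspace arrangements}, arXiv:1803.08672.

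\bibitem[Sai80]{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980).

\bibitem[ScT09]{SchT09}
H.~Schenck and \c{S}.~Toh\u{a}neanu, \emph{Freeness of conic-line arrangements in $\PP^2$}, Comment. Math. Helv. \textbf{84} (2009).

\bibitem[SoT87]{ST87}
L.~Solomon and H.~Terao, \emph{A formula for the characteristic polynomial of an arrangement}, Adv. Math. \textbf{64} (1987).

\bibitem[Tsu26]{Tsu26}
S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb{F}_{121}$}, arXiv:2611.35004.

\bibitem[Zie89]{Zie89}
G.~M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, Contemp. Math. \textbf{90}, Amer. Math. Soc., 1989.

\end{thebibliography}
\end{document}
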